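\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KM}{\mathrm F}
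\newcommand{\Pheat}{\mathrm P}
\newcommand{\Hheat}{\mathrm H}
\newcommand{\eps}{\epsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Optimal transport maps, Riccati inequalities, and the sharp form of Caffarelli's contraction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caffarelli's contraction theorem and its extensions turn convex constraints on the Hessians of two log-densities into a bound on the derivative of the optimal transport map. We find the optimal bound for arbitrary convex constraints. The derivative always lies in the closed set generated by the endpoints of ancient solutions to a matrix Riccati inequality. Conversely, given one additional dimension, every matrix in this set is attained up to an arbitrarily small error. Gaussians are in general not extremal. For a log-subharmonic source and a Gaussian target on $\R^n$ the optimal Lipschitz constant is $n$, whereas Gaussian sources only reach $\sqrt n$. This answers a question of De Philippis and Shenfeld. We also find the asymptotically sharp interpolation between their theorem and Caffarelli's, obtain a dimension-free stability estimate for the Wehrl entropy, and show that for log-subharmonic sources the Kim--Milman map obeys neither a Lipschitz bound nor a trace bound.
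\end{abstract}

\section{Introduction}

\subsection{The Hessian of the Brenier potential}
Let $\diff\mu=e^{-V}\diff x$ and $\diff\nu=e^{-W}\diff x$ be probability measures on $\R^n$. The Brenier map is the unique gradient of a convex function, $\nabla\Phi$, which transports $\mu$ to $\nu$ \cite{Brenier,McCann95}. Pointwise information on $\nabla^2V$ and $\nabla^2W$ can give global bounds on $\nabla^2\Phi$. The two basic results of this kind are the following.

\begin{theorem}[Caffarelli \cite{Caffarelli}, De Philippis--Shenfeld \cite{DS}]
\label{thm:known}
Suppose that $\mu$ has full support and that $\nabla^2W\succeq\kappa\Id$, and let $\alpha,\kappa>0$.
\begin{enumerate}[(i)]
\item If $\nabla^2V\preceq\alpha\Id$, then $\nabla^2\Phi\preceq\sqrt{\alpha/\kappa}\,\Id$.
\item If $\Delta V\le\alpha n$, then $\Delta\Phi\le n\sqrt{\alpha/\kappa}$.
\end{enumerate}
\end{theorem}

This theorem has many relatives; see \cite{Kolesnikov} for a survey of the earlier ones. Valdimarsson \cite{Valdimarsson} and Chewi and Pooladian \cite{CP} proved anisotropic versions of (i). Gozlan and Sylvestre \cite{GS} extended these, and weakened the hypothesis on the target in (ii) to a condition on the Legendre transform $W^*$. Bidoia \cite{Bidoia} replaced the trace by more general convex functions of the Hessian. In these results the hypotheses confine $\nabla^2V$ and $\nabla^2W^*$ to convex sets of matrices, and sharpness is tested on Gaussians. They leave open the underlying question: \emph{given the two convex sets, exactly which matrices can occur as $\nabla^2\Phi(x)$?} The answer was not known even in the setting of (ii), where the optimal Lipschitz constant is left as an open problem in \cite[\S1.1]{DS}.

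To formulate our answer fix a subspace $E\subseteq\R^n$. We write $\Sym(E)$ for the symmetric matrices on $E$, $\Sym_+(E)$ for the positive semidefinite ones, and $A_E$ for the restriction of a quadratic form $A$ to $E$. If $U\in L^1_{\rm loc}(\R^n)$ and $\mathcal C\subset\Sym(E)$ is closed and convex, then $(\nabla^2U)_E\in\mathcal C$ is meant in the sense of distributions: $\int U\,(\nabla^2\zeta)_E\diff x\in\mathcal C$ for every test function $\zeta\ge0$ of integral one. This condition passes to limits in $L^1_{\rm loc}$.

\begin{definition}
A \emph{pair of constraints} on $E$ consists of a closed convex set $\cK\subset\Sym(E)$ and a compact convex set $\cG\subset\Sym_+(E)$, each containing a positive definite matrix, such that
\[
B'\preceq B\in\cK\ \Longrightarrow\ B'\in\cK,\qquad\text{and}\qquad 0\preceq G'\preceq G\in\cG\ \Longrightarrow\ G'\in\cG .
\]
\end{definition}

For instance, $\nabla^2W\succeq\kappa\Id$ says that $\nabla^2W^*$ lies in $\cG=\{0\preceq G\preceq\kappa^{-1}\Id\}$. If $\mu$ and $\nu$ are Gaussian, with $\nabla^2V=B$ and $\nabla^2W^*=G$, then $M=\nabla^2\Phi$ solves the algebraic equation $MG^{-1}M=B$. In general one has to add a time derivative.

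\begin{definition}
\label{def:R}
A \emph{Riccati trajectory} for $(\cK,\cG)$ consists of a locally Lipschitz path $M:(-\infty,0]\to\Sym_+(E)$ and a measurable path $G$ of positive definite matrices in $\cG$ such that
\begin{equation}
\label{eq:Riccati}
\dot M(t)+M(t)G(t)^{-1}M(t)\in\cK\qquad\text{for almost every }t.
\end{equation}
The \emph{Riccati set} $\cR(\cK,\cG)$ is the closure of the set of all endpoints $M(0)$.
\end{definition}

The Riccati set is convex (Lemma \ref{lem:R}). Our two main results show that it is the answer to the question above. We call $W:\R^n\to(-\infty,\infty]$ \emph{strongly convex} if it is lower semicontinuous and $W-\kappa|y|^2/2$ is convex for some $\kappa>0$. The value of this $\kappa$ does not enter the conclusions.

\begin{theorem}[Riccati bound]
\label{thm:upper}
Let $(\cK,\cG)$ be a pair of constraints on $E\subseteq\R^n$. Let $\diff\mu=e^{-V}\diff x$ and $\diff\nu=e^{-W}\diff x$ be probability measures, with $V\in L^1_{\rm loc}$ and $W$ strongly convex, such that
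\[
(\nabla^2V)_E\in\cK\qquad\text{and}\qquad(\nabla^2W^*)_E\in\cG .
\]
Then the Brenier map $\nabla\Phi$ from $\mu$ to $\nu$ satisfies
\[
(\nabla^2\Phi)_E\in\cR(\cK,\cG).
\]
\end{theorem}

\begin{theorem}[Converse]
\label{thm:converse}
Let $(\cK,\cG)$ be a pair of constraints on a proper subspace $E\subsetneq\R^n$, let $M_*\in\cR(\cK,\cG)$, and let $\eta>0$. There are measures $\mu,\nu$ satisfying the hypotheses of Theorem \ref{thm:upper}, with $V,W,\Phi$ smooth, and a point $z_0$, such that
\[
\|(\nabla^2\Phi(z_0))_E-M_*\|<\eta .
\]
Moreover, at every point $\nabla^2V\preceq B\oplus(1+\eta)\Id_{E^\perp}$ for some $B\in\cK$. If $\cG=\{0\preceq G\preceq\Id\}$, then $\nu$ can be taken to be the standard Gaussian.
\end{theorem}

Thus, for $E\ne\R^n$, the closure of the set of all possible values of $(\nabla^2\Phi)_E$ is exactly $\cR(\cK,\cG)$, and every Caffarelli-type theorem for these constraints is a statement about the ordinary differential inequality \eqref{eq:Riccati}. Such statements can be proved by choosing test paths. Let $h_{\cK}(A):=\sup_{B\in\cK}\Tr[AB]\in[0,\infty]$, and define $h_{\cG}$ in the same way.

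\begin{proposition}
\label{prop:action}
Let $Y$ be a locally Lipschitz path of linear maps of $E$, with $Y,\dot Y\in L^2(-\infty,0)$. Then, for every $M\in\cR(\cK,\cG)$,
\begin{equation}
\label{eq:action}
\Tr[Y(0)^{T}MY(0)]\le\int_{-\infty}^0\left(h_{\cK}(YY^{T})+h_{\cG}(\dot Y\dot Y^{T})\right)\diff t .
\end{equation}
\end{proposition}

\begin{proof}
Along a Riccati trajectory, with $B:=\dot M+MG^{-1}M$ and $\|\cdot\|_{\rm F}$ the Frobenius norm,
\[
\frac{\diff}{\diff t}\Tr[Y^TMY]=\Tr[Y^TBY]+\Tr[\dot Y^TG\dot Y]-\|G^{-1/2}MY-G^{1/2}\dot Y\|_{\rm F}^2 .
\]
Integration gives \eqref{eq:action} when $Y$ vanishes near $-\infty$. In general multiply $Y$ by a slowly varying cutoff with values in $[0,1]$. This does not increase $h_{\cK}(YY^T)$, and the integral of the second term converges as the cutoff is removed, because $\cG$ is bounded.
\end{proof}

The straight path $Y(t)=e^{\lambda t}A^{1/2}$, optimized over $\lambda>0$, gives
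\begin{equation}
\label{eq:straight}
\Tr[A(\nabla^2\Phi)_E]\le\sqrt{h_{\cK}(A)\,h_{\cG}(A)}\qquad\text{for all }A\in\Sym_+(E).
\end{equation}
This contains Theorem \ref{thm:known}, and it is the type of estimate proved in \cite[\S6]{GS} and \cite{Bidoia}. If $\cK$ and $\cG$ have largest elements $B$ and $G$, and $M_*\succ0$ solves $M_*G^{-1}M_*=B$, then the paths with $\dot Y=G^{-1}M_*Y$ give the anisotropic bound $(\nabla^2\Phi)_E\preceq M_*$, as in \cite{Valdimarsson,CP,GS}. Theorem \ref{thm:tanh} below is an example in which a genuinely curved path is needed.

\begin{remark}[Scope]
For $E=\R^n$ we prove the converse for the Laplacian constraint (Theorem \ref{thm:Laplacian}), but we do not know whether it holds for all $(\cK,\cG)$ without the additional dimension. Hypotheses which are not pointwise convex constraints on $\nabla^2V$ and $\nabla^2W^*$, such as those of \cite{AF,Gwozdz}, are not covered by our theorems.
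\end{remark}

\subsection{Log-subharmonic measures}
Since $\Phi$ is convex, Theorem \ref{thm:known}(ii) implies that the Brenier map is $n\sqrt{\alpha/\kappa}$-Lipschitz. For a Gaussian source, or any log-concave one, $\Delta V\le\alpha n$ forces $\nabla^2V\preceq\alpha n\Id$, and Theorem \ref{thm:known}(i) gives the much smaller constant $\sqrt{n\alpha/\kappa}$. The Riccati inequality suggests that nevertheless the larger constant is the true one. When $\cK$ only restricts the trace, a trajectory may move arbitrarily fast in traceless directions, so it can put its whole trace into one eigenvalue. The next result confirms this, with no additional dimension. We normalize $\alpha=\kappa=1$; the general case follows by dilating the source and the target.

\begin{theorem}[The optimal Lipschitz constant]
\label{thm:Laplacian}
Let $n\ge2$ and let $M$ be a positive definite $n\times n$ matrix with $\Tr M<n$. There is a probability measure $\diff\mu=e^{-V}\diff x$ on $\R^n$, with $V$ smooth and $\Delta V\le n$, whose Brenier map onto the standard Gaussian is smooth and satisfies $\nabla^2\Phi(0)=M$. In particular, the optimal Lipschitz constant under the hypothesis $\Delta V\le\alpha n$, for the standard Gaussian target, is $n\sqrt\alpha$.
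\end{theorem}

This answers the question of \cite{DS}. Next suppose that both hypotheses of Theorem \ref{thm:known} hold. Let $b(n,\Lambda)$ be the supremum of the Lipschitz constants of the Brenier maps under the assumptions
\[
\Delta V\le n,\qquad\nabla^2V\preceq\Lambda\Id,\qquad\nabla^2W\succeq\Id .
\]
Theorem \ref{thm:known} gives $b(n,\Lambda)\le\min\{\sqrt\Lambda,n\}$, and Gaussians show that this is sharp for $\Lambda\le n$. For larger $\Lambda$ the two hypotheses interact.

\begin{theorem}[Interpolation]
\label{thm:tanh}
For $n\ge3$ and $\Lambda>n$,
\begin{equation}
\label{eq:tanh}
\sqrt\Lambda\,\tanh\frac{n-2}{\sqrt\Lambda}\ \le\ b(n,\Lambda)\ \le\ \sqrt\Lambda\,\tanh\frac{n\sqrt\Lambda}{\Lambda-n}.
\end{equation}
Hence $b(n,\Lambda)=(1+o(1))\sqrt\Lambda\tanh(n/\sqrt\Lambda)$ as $n\to\infty$, uniformly in $\Lambda>n$.
\end{theorem}

\begin{proof}
Throughout, $\cG=\{0\preceq G\preceq\Id\}$. For the upper bound take $E=\R^n$ and $\cK=\{\Tr B\le n,\ B\preceq\Lambda\Id\}$. Fix a unit vector $e$ and let $Y=p\,ee^T+q\,(\Id-ee^T)$ with $p\ge q\ge0$, so that $h_{\cK}(YY^T)\le nq^2+\Lambda(p^2-q^2)$. Put $T=n/(\Lambda-n)$ and $\tau=\sqrt\Lambda\,T$, and choose
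\[
p=q=e^{t+T}\quad\text{for }t\le-T,\qquad\quad q=1,\quad p=\cosh\big(\sqrt\Lambda(t+T)\big)\quad\text{for }-T\le t\le0 .
\]
The two time intervals contribute at most $n$ and $\sqrt\Lambda\sinh\tau\cosh\tau-(\Lambda-n)T$ to the integral in \eqref{eq:action}. Therefore $\cosh^2\tau\,\langle Me,e\rangle\le\sqrt\Lambda\sinh\tau\cosh\tau$ for $M\in\cR(\cK,\cG)$, and Theorem \ref{thm:upper} applies.

For the lower bound take $E=\R^{n-1}$, $\cK=\{\Tr B\le n-2,\ B\preceq\Lambda\Id\}$, and $T=(n-2)/\Lambda$. Let $M=\diag(a,m,\ldots,m)$, where $(a,m)=(0,1)$ for $t\le0$, and
\[
a=\sqrt\Lambda\tanh(\sqrt\Lambda\,t),\qquad m=1-t/T\qquad\text{for }0\le t\le T .
\]
On $[0,T]$ we have $\dot a+a^2=\Lambda$ and $\dot m+m^2\le1-1/T$, so $\dot M+M^2\in\cK$. After a shift in time this is a Riccati trajectory with $G=\Id$. Theorem \ref{thm:converse}, with $\eta\le1$, gives sources with $\Delta V\le n$ and $\nabla^2V\preceq\Lambda\Id$ whose Brenier maps onto the standard Gaussian have Lipschitz constant at least $a(T)-\eta$. This proves \eqref{eq:tanh}.

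If $\Lambda\le n^{3/2}$, then both hyperbolic tangents in \eqref{eq:tanh} tend to $1$. If $\Lambda\ge n^{3/2}$, then the ratio of their arguments tends to $1$, and by concavity so does the ratio of their values.
\end{proof}

For example, when $\Lambda=n^2$ both parts of Theorem \ref{thm:known} give the constant $n$, Gaussians give $\sqrt n$, and the truth is $(\tanh1+o(1))\,n$.

\subsection{Log-plurisubharmonic measures and the Wehrl entropy}
One motivation for Theorem \ref{thm:known}(ii) is the Husimi function of a quantum state. This is a probability density on $\C^d=\R^{2d}$ of the form $e^{-\pi|z|^2}\sum_j|f_j(z)|^2$, with $f_j$ entire. Lieb's theorem \cite{Lieb} says that $\Ent(\rho):=\int\rho\log\rho\diff x$ is largest among such densities for the Gaussians with covariance $\frac1{2\pi}\Id$. Husimi functions obey a Laplacian bound on every complex line, and for this stronger constraint the loss of the factor $n$ disappears.

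\begin{theorem}
\label{thm:psh}
Let $\diff\mu=e^{-V}\diff z$ and $\diff\nu=e^{-W}\diff z$ be probability measures on $\C^d$ such that $\alpha|z|^2/2-V$ is plurisubharmonic and $\nabla^2W\succeq\kappa\Id$, where $\alpha,\kappa>0$. Then the Brenier map is $2\sqrt{\alpha/\kappa}$-Lipschitz, and the constant $2$ is optimal for every $d$. If $\alpha\le\kappa$, then
\begin{equation}
\label{eq:stability}
\Ent(\nu)-\Ent(\mu)\ge\frac12\int\|\nabla^2\Phi-\Id\|_{\rm F}^2\diff\mu .
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be the complex structure. Applying \eqref{eq:straight} on each complex line $E$, with $A=\Id_E$, gives
\begin{equation}
\label{eq:complex}
\nabla^2\Phi+J^T\nabla^2\Phi\,J\preceq2\sqrt{\alpha/\kappa}\,\Id ,
\end{equation}
which implies the Lipschitz bound. For optimality take the product of the examples of Theorem \ref{thm:Laplacian} on $\R^2=\C$ with Gaussians.

Now let $\alpha\le\kappa$, and let $\lambda_1\ge\dots\ge\lambda_{2d}$ be the eigenvalues of $\nabla^2\Phi$. By \eqref{eq:complex} and the monotonicity of eigenvalues, $\lambda_j+\lambda_{2d+1-j}\le2$. The function $g(s)=-\log s-\frac12(s-1)^2$ is decreasing, with $g(1)=0$, and $g(1+u)+g(1-u)=-\log(1-u^2)-u^2\ge0$ for $0\le u<1$. Hence $g(s)+g(s')\ge0$ whenever $s,s'>0$ and $s+s'\le2$. Summing over the pairs gives $-\log\det\nabla^2\Phi\ge\frac12\|\nabla^2\Phi-\Id\|_{\rm F}^2$. The Monge--Amp\`ere equation holds $\mu$-almost everywhere \cite{McCann97}, so $\Ent(\nu)-\Ent(\mu)=-\int\log\det\nabla^2\Phi\diff\mu$, and \eqref{eq:stability} follows.
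\end{proof}

With $\alpha=\kappa=2\pi$, inequality \eqref{eq:stability} is a stability estimate for Lieb's theorem, for pure and mixed states. It replaces the constant $1/(8d^2)$ of \cite[\S1.4]{DS} by $1/2$. Stability in trace distance was proved in \cite{FNT}. The bound \eqref{eq:complex} uses only straight paths, so it is within reach of the methods of \cite{GS,Bidoia}; its optimality as a Lipschitz bound is not.

\subsection{The Kim--Milman map}
Let $\gamma$ be the standard Gaussian measure, let $(\Pheat_t)$ be the Ornstein--Uhlenbeck semigroup, and let $\diff\mu=f\diff\gamma$. The heat flow map of Kim and E.~Milman \cite{KM} from $\mu$ to $\gamma$ is $\KM:=\lim_{t\to\infty}\KM_t$, where
\begin{equation}
\label{eq:KM}
\partial_t\KM_t(x)=-\nabla\log\Pheat_tf(\KM_t(x)),\qquad\KM_0(x)=x .
\end{equation}
It shares many Lipschitz properties with the Brenier map \cite{KM,MS}. If $\Delta V\le n$, then under suitable regularity $\det\nabla\KM\le1$ \cite[\S4]{DS}, but no bound on $\Div\KM$ was obtained there. We show that none exists.

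\begin{theorem}
\label{thm:KM}
For every $n\ge2$ and $\Lambda>0$ there is a probability measure $\diff\mu=e^{-V}\diff x$ on $\R^n$, with $V$ smooth and $\Delta V\le n$, such that the flow \eqref{eq:KM} is globally defined, converges in $C^1_{\rm loc}$, and satisfies $\Div\KM(0)>\Lambda$.
\end{theorem}

So on the class of log-subharmonic sources the Brenier map is uniformly Lipschitz while the heat flow map is not.

\subsection*{Organization of paper}
Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. Section \ref{sec:sharp} contains the two constructions behind Theorem \ref{thm:converse} and Theorem \ref{thm:Laplacian}, and Section \ref{sec:KM} proves Theorem \ref{thm:KM}. The elementary properties of the Riccati set, and a smoothing argument, are collected in Section \ref{sec:appendix}.

\section{The Riccati bound}
\label{sec:upper}

We will use two standard facts about matrices. First, for symmetric $M$, positive definite $G$, and any matrix $C$,
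\begin{equation}
\label{eq:square}
MG^{-1}M\succeq MC+C^TM-C^TGC ,
\end{equation}
since the difference is $(M-GC)^TG^{-1}(M-GC)$. Equality holds for $C=G^{-1}M$. Consequently, if a bar denotes an average,
\begin{equation}
\label{eq:Jensen}
\overline{MG^{-1}M}\succeq\bar M\bar G^{-1}\bar M .
\end{equation}
Second, for positive definite $P$ and $Q$,
\begin{equation}
\label{eq:parallel}
\langle(P^{-1}+Q^{-1})^{-1}v,v\rangle=\min_w\big\{\langle Pw,w\rangle+\langle Q(v-w),v-w\rangle\big\}.
\end{equation}

Let us first explain formally where \eqref{eq:Riccati} comes from, taking $E=\R^n$. Write $M=\nabla^2\Phi$ and $G=(\nabla^2W(\nabla\Phi))^{-1}$. Two derivatives of the Monge--Amp\`ere equation $V=W(\nabla\Phi)-\log\det M$ give
\begin{equation}
\label{eq:MA2}
\nabla^2V=-\mathcal LM+MG^{-1}M+\Gamma,\qquad\mathcal L:=\Tr[M^{-1}\nabla^2\,\cdot\,]-\langle\nabla W(\nabla\Phi),\nabla\,\cdot\,\rangle,
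\end{equation}
where $\Gamma_{ij}=\Tr[M^{-1}\partial_iM\,M^{-1}\partial_jM]$ is positive semidefinite. Caffarelli's argument evaluates \eqref{eq:MA2} at a point where some function of $M$ is maximal. Instead, start the diffusion generated by $\mathcal L$ at an arbitrary point $x$, and for $t\le0$ let $\bar M(t)$ and $\bar G(t)$ be the expectations of $M$ and $G$ at time $-t$. By \eqref{eq:Jensen} and \eqref{eq:MA2}, the pair $(\bar M,\bar G)$ is a Riccati trajectory, and it ends at $M(x)$. This is reminiscent of Hamilton's maximum principle for systems \cite{Hamilton}, with the difference that no invariant set has to be guessed.

To make the argument rigorous we replace the diffusion by a Markov chain coming from entropic optimal transport. Entropic regularization was introduced into this subject by Fathi, Gozlan and Prod'homme \cite{FGP}, and the two covariance inequalities below were used in the same way by Chewi and Pooladian \cite{CP}. Rather than closing these inequalities at a maximum, we iterate them and keep the resulting matrices.

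\begin{assumption}
\label{assump}
The functions $V$ and $W$ are smooth, and for some $c,C>0$,
\[
V\ge c|x|^2-C,\qquad\nabla^2V\preceq C\Id,\qquad|\nabla V|^2+\|\nabla^2V\|\le C(1+|x|^2),\qquad c\Id\preceq\nabla^2W\preceq C\Id .
\]
\end{assumption}

\begin{proposition}
\label{prop:smooth}
If Theorem \ref{thm:upper} holds, for all pairs of constraints, under Assumption \ref{assump}, then it holds in general.
\end{proposition}

The proof is in Section \ref{subsec:smooth}. In the rest of this section Assumption \ref{assump} is in force. Then $(\nabla^2V)_E\in\cK$ and $((\nabla^2W)^{-1})_E\in\cG$ at every point.

For $\eps>0$ let $\varphi=\varphi_\eps$ and $\psi=\psi_\eps$ be the entropic Brenier potentials. They are characterized, up to a constant, by the property that for all $x$ and $y$,
\[
\pi_x(\diff y):=e^{(\langle x,y\rangle-\varphi(x)-\psi(y))/\eps}\,\nu(\diff y)\quad\text{and}\quad\pi^y(\diff x):=e^{(\langle x,y\rangle-\varphi(x)-\psi(y))/\eps}\,\mu(\diff x)
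\]
are probability measures. Such potentials exist because $\mu$ and $\nu$ have finite second moments, and the theorem of Nutz and Wiesel \cite[Theorem 1.1]{NW} states that, after normalization and along a sequence $\eps\to0$,
\begin{equation}
\label{eq:NW}
\varphi_\eps\to\Phi\quad\text{in }L^1(\mu).
\end{equation}
The functions $\varphi$ and $\psi$ are logarithms of Laplace transforms, up to scaling. They are therefore convex, and since $\mu$ and $\nu$ have Gaussian tails they are finite and smooth, with
\[
\eps\nabla^2\varphi(x)=\Cov(\pi_x)\succ0\qquad\text{and}\qquad\eps\nabla^2\psi(y)=\Cov(\pi^y)\succ0 .
\]
For a probability measure $\rho$ on $\R^n$ put $M[\rho]:=\int(\nabla^2\varphi)_E\diff\rho$.

\begin{lemma}
\label{lem:step}
The Hessian $\nabla^2\varphi$ is bounded. For every probability measure $\rho$ there are a probability measure $\rho'$, a matrix $B\in\cK$, and a positive definite $G\in\cG$, such that $A:=M[\rho']+\eps B$ is positive definite and
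\[
M[\rho]\preceq(A^{-1}+\eps G^{-1})^{-1}.
\]
\end{lemma}

\begin{proof}
The Brascamp--Lieb inequality \cite{BL} states that a probability measure $e^{-U}\diff x$ with $\nabla^2U\succ0$ has covariance at most $\int(\nabla^2U)^{-1}e^{-U}\diff x$. Applied to $\pi_x$ it gives
\begin{equation}
\label{eq:BL}
\nabla^2\varphi(x)\preceq\int(\nabla^2\psi+\eps\nabla^2W)^{-1}\diff\pi_x .
\end{equation}
In particular $\nabla^2\varphi\preceq(c\eps)^{-1}\Id$. The Cram\'er--Rao inequality states that the inverse of the covariance is at most $\int\nabla U\otimes\nabla U\,e^{-U}\diff x=\int\nabla^2U\,e^{-U}\diff x$. For $\pi^y$ the integration by parts is justified, because $\pi^y$ has Gaussian tails and the first two derivatives of its potential grow polynomially. Hence
\begin{equation}
\label{eq:CR}
0\prec(\nabla^2\psi(y))^{-1}\preceq A(y):=\int(\nabla^2\varphi+\eps\nabla^2V)\diff\pi^y .
\end{equation}
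Since $\nabla^2\varphi$ is bounded and $\nabla^2V\preceq C\Id$, it follows that $A(y)$ and $\int\nabla^2V\diff\pi^y$ are bounded functions of $y$.

By \eqref{eq:BL}, \eqref{eq:parallel} and \eqref{eq:CR}, for all $v,w\in E$,
\[
\langle\nabla^2\varphi(x)v,v\rangle\le\int\Big(\langle A(y)w,w\rangle+\frac1\eps\big\langle(\nabla^2W(y))^{-1}(v-w),v-w\big\rangle\Big)\pi_x(\diff y).
\]
Integrate this against $\rho$. Let $\sigma:=\int\pi_x\,\rho(\diff x)$ and $\rho':=\int\pi^y\,\sigma(\diff y)$, and set
\[
B:=\int\Big(\int(\nabla^2V)_E\diff\pi^y\Big)\sigma(\diff y)\in\cK,\qquad G:=\int\big((\nabla^2W)^{-1}\big)_E\diff\sigma\in\cG .
\]
Then $G\succ0$ and $A=\int A(y)_E\,\sigma(\diff y)\succ0$, and we have shown that
\[
\langle M[\rho]v,v\rangle\le\langle Aw,w\rangle+\eps^{-1}\langle G(v-w),v-w\rangle .
\]
Minimize over $w\in E$, using \eqref{eq:parallel} on $E$.
\end{proof}

Lemma \ref{lem:step} is a splitting scheme for \eqref{eq:Riccati}: a jump by $\eps B$ is followed by the flow of $\dot N=-NG^{-1}N$ for time $\eps$. Averaging over one period turns the scheme into an exact trajectory.

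\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $x$ and $\eps$. Let $\rho_0=\delta_x$, and apply Lemma \ref{lem:step} repeatedly to obtain $\rho_{k+1}$, $B_k$, $G_k$ and $A_k=M[\rho_{k+1}]+\eps B_k$, for $k\ge0$. With $t_k:=-(k+1)\eps$, define
\[
N(t):=\big(A_k^{-1}+(t-t_k)G_k^{-1}\big)^{-1}\quad\text{and}\quad\tilde G(t):=G_k\qquad\text{for }t\in(t_k,t_k+\eps].
\]
On each of these intervals $\dot N=-N\tilde G^{-1}N$, and $N(t_k+\eps)\succeq M[\rho_k]$ by the lemma. Since $t_k=t_{k+1}+\eps$, the jump of $N$ at $t_k$ satisfies
\[
A_k-N(t_k)\preceq A_k-M[\rho_{k+1}]=\eps B_k .
\]
It therefore equals $\eps\tilde B_k$ for some $\tilde B_k\in\cK$. Now let
\[
M(t):=\frac1\eps\int_{t-\eps}^tN\diff s,\qquad G(t):=\frac1\eps\int_{t-\eps}^t\tilde G\diff s\in\cG .
\]
For almost every $t\le0$ the interval $(t-\eps,t)$ contains exactly one $t_k$, and by \eqref{eq:Jensen},
\[
\dot M(t)=\frac{N(t)-N(t-\eps)}\eps=\tilde B_k-\frac1\eps\int_{t-\eps}^tN\tilde G^{-1}N\diff s\preceq\tilde B_k-M(t)G(t)^{-1}M(t).
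\]
Thus $(M,G)$ is a Riccati trajectory. As $N$ decreases on $(-\eps,0]$, we have $M(0)\succeq N(0)\succeq(\nabla^2\varphi(x))_E$. By Lemma \ref{lem:R}(ii),
\[
(\nabla^2\varphi_\eps(x))_E\in\cR(\cK,\cG)\qquad\text{for all }x\in\R^n\text{ and }\eps>0 .
\]
The density of $\mu$ is positive and continuous, so the convergence \eqref{eq:NW} holds in $L^1_{\rm loc}$. Since $\cR(\cK,\cG)$ is closed and convex, $(\nabla^2\Phi)_E\in\cR(\cK,\cG)$. Proposition \ref{prop:smooth} completes the proof.
\end{proof}

\section{Sharpness}
\label{sec:sharp}

Both constructions prescribe the map rather than the source. If $\Phi$ is smooth with $\nabla^2\Phi\succeq c\Id$ for some $c>0$, then $\nabla\Phi$ is a diffeomorphism of $\R^n$. For a probability measure $e^{-W}\diff x$, the formula
\begin{equation}
\label{eq:pullback}
V:=W(\nabla\Phi)-\log\det\nabla^2\Phi
\end{equation}
then defines a probability measure $e^{-V}\diff x$ whose Brenier map onto $e^{-W}\diff x$ is $\nabla\Phi$.

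The formal argument of Section \ref{sec:upper} loses in two places: it drops $\Gamma$, and it uses \eqref{eq:Jensen}. Far out in the tails of the measures the drift in $\mathcal L$ dominates the diffusion, and both losses can be made negligible. This is where we place the extremal Hessians.

\subsection{General constraints}
The additional variable serves as a clock. We run the prescribed trajectory in a thin tube around its axis, and return to a constant Hessian by a logarithmic cutoff.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By taking products with standard Gaussians we may assume that $\R^n=E\times\R$, with points $z=(x,r)$. Lemma \ref{lem:R}(iii) provides $\sigma>0$ and smooth paths $M,G$ of positive definite matrices, defined on $\R$ and equal to constants $M_\circ,G_\circ$ outside a compact interval, such that $\|M(0)-M_*\|<\eta$ and
\begin{equation}
\label{eq:slack}
\dot M+MG^{-1}M+\sigma\Id\in\cK,\qquad G+\sigma\Id\in\cG .
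\end{equation}
Put $\hat M(r)=M(\log r)$ and $\hat G(r)=G(\log r)$ for $r>0$, and $\hat M=M_\circ$, $\hat G=G_\circ$ for $r\le0$. These functions are smooth, and they equal $M_\circ$ and $G_\circ$ outside a compact interval $I\subset(0,\infty)$.

\medskip\noindent\textbf{Step 1. The potentials.}
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\delta>0$ define
\[
\chi(x):=\chi_0\big(\delta\log(|x|/\delta)\big),\qquad x\in E .
\]
This function equals $1$ near the origin, vanishes for $|x|\ge\delta$, and satisfies $|x|^j|\nabla^j\chi|=O(\delta)$ for $j=1,2,3$. Here and below the implicit constants are independent of $\delta$ and of the point. Let
\[
M_\chi(x,r):=M_\circ+\chi(x)(\hat M(r)-M_\circ),\qquad G_\chi(x,r):=G_\circ+\chi(x)(\hat G(r)-G_\circ).
\]
Both take values in a fixed compact set of positive definite matrices. Define
\[
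\Phi(x,r):=\tfrac12\langle M_\chi(x,r)x,x\rangle+\tfrac12r^2,\qquad W(y,\rho):=\tfrac12\langle G_\chi(y,\rho)^{-1}y,y\rangle+\tfrac12\rho^2 .
\]
A derivative in $x$ which falls on $\chi$ produces a factor $O(\delta/|x|)$, and a derivative in $r$ of $M_\chi$ vanishes unless $|x|\le\delta$ and $r\in I$. Therefore
\begin{equation}
\label{eq:Phi_est}
\begin{gathered}
\nabla_x\Phi=M_\chi x+O(\delta|x|),\qquad\partial_r\Phi=r+O(\delta^2),\qquad\nabla^2\Phi=(M_\chi\oplus1)+O(\delta),\\
|x|\,|\nabla_x\nabla^2\Phi|=O(\delta),\qquad\partial_r\nabla^2\Phi=(\chi\hat M'\oplus0)+O(\delta),
\end{gathered}
\end{equation}
and $\partial_r\nabla^2\Phi=0$ for $r\notin I$. In the same way,
\begin{equation}
\label{eq:W_est}
\nabla_yW=O(|y|),\qquad\partial_\rho W=\rho+O(\delta^2),\qquad\nabla^2W=(G_\chi^{-1}\oplus1)+O(\delta).
\end{equation}
For small $\delta$ both $\Phi$ and $W$ are strongly convex. Moreover $((\nabla^2W)^{-1})_E=G_\chi+O(\delta)\preceq G_\chi+\sigma\Id$, and this last matrix lies in $\cG$ by \eqref{eq:slack} and convexity.

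\medskip\noindent\textbf{Step 2. The Hessian of $U:=W(\nabla\Phi)$.}
Write $(y,\rho)=\nabla\Phi(x,r)$. By \eqref{eq:Phi_est}, $|y|$ is comparable to $|x|$. Since $\chi$ is an $O(\delta)$-Lipschitz function of $\log|x|$, we get $\chi(y)=\chi(x)+O(\delta)$, and hence $G_\chi(y,\rho)=G_\chi(x,r)+O(\delta)$. By the chain rule,
\[
\nabla^2U=\nabla^2\Phi\;\nabla^2W(y,\rho)\;\nabla^2\Phi+\partial_\rho W(y,\rho)\,\partial_r\nabla^2\Phi+\sum_i\partial_{y_i}W(y,\rho)\,\partial_{x_i}\nabla^2\Phi .
\]
The last sum is $O(\delta)$ by \eqref{eq:Phi_est} and \eqref{eq:W_est}. Therefore
\[
\nabla^2U=\Big(\big(\chi\,r\hat M'+M_\chi G_\chi^{-1}M_\chi\big)\oplus1\Big)+O(\delta).
\]
By \eqref{eq:Jensen}, the first block is at most
\[
B_\chi:=\chi\,\big(r\hat M'+\hat M\hat G^{-1}\hat M\big)+(1-\chi)\,M_\circ G_\circ^{-1}M_\circ .
\]
Since $r\hat M'(r)=\dot M(\log r)$ for $r>0$, \eqref{eq:slack} shows that $B_\chi+\sigma\Id\in\cK$. We now fix $\delta$ so small that
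\begin{equation}
\label{eq:U}
\nabla^2U\preceq\big(B_\chi+\tfrac\sigma2\Id\big)\oplus\big(1+\tfrac\eta2\big)\qquad\text{everywhere.}
\end{equation}

\medskip\noindent\textbf{Step 3. Dilation.}
For $L>0$ let $\Phi_L(z):=L^2\Phi(z/L)$ and $W_L(z):=L^2W(z/L)+c_L$, where $c_L$ normalizes $e^{-W_L}$. The values of the Hessians are unchanged, so $W_L$ is strongly convex and $(\nabla^2W_L^*)_E\in\cG$. Define $V_L$ by \eqref{eq:pullback}. Then
\[
\nabla^2V_L(z)=\big(\nabla^2U-L^{-2}\,\nabla^2\log\det\nabla^2\Phi\big)(z/L).
\]
The function $\log\det\nabla^2\Phi$ is smooth and is constant outside a compact set. By \eqref{eq:U}, for large $L$ we have $\nabla^2V_L\preceq(B_\chi+\sigma\Id)\oplus(1+\eta)$, as required. At $z_0=(0,L)$ we have $(\nabla^2\Phi_L(z_0))_E=\hat M(1)=M(0)$.

Finally, if $\cG=\{0\preceq G\preceq\Id\}$, replace $G(t)$ by $\Id$ from the start. The first condition in \eqref{eq:slack} persists because $M^2\preceq MG^{-1}M$. The second was used only to verify the constraint on $W$, which is now the potential of the standard Gaussian.
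\end{proof}

\subsection{The Laplacian constraint}
Here no variable can be spared for a clock. We start from the classical example $q(x)\log|x|$, with $q$ a harmonic quadratic form, which has bounded Laplacian and unbounded Hessian. We correct it by a term with bounded Hessian so that its Laplacian becomes decreasing in one direction, and we send a strong drift in that direction.

\begin{proof}[Proof of Theorem \ref{thm:Laplacian}]
After a rotation $M=c\Id+Q$, where $0<c<1$ and $Q$ is diagonal with $\Tr Q=0$. Let $q(x)=\frac12\langle Qx,x\rangle$. Implicit constants in this proof depend only on $n$ and $M$. For $a>0$ put
\[
\rho_a:=\sqrt{|x|^2+a^2},\qquad g_a:=x_1(\rho_a-a),\qquad\omega_a:=\frac{\rho_a^2-x_1^2}{\rho_a^3}\ \ge\ \frac{a^2}{\rho_a^3}>0 .
\]
Using $\Delta q=0$, a direct computation gives
\[
\Delta(q\log\rho_a)=(n+2)\frac q{\rho_a^2}+\frac{2a^2q}{\rho_a^4},\qquad\Delta g_a=(n+1)\frac{x_1}{\rho_a}+\frac{a^2x_1}{\rho_a^3}.
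\]
The function $q-\frac12Q_{11}\rho_a^2$ does not depend on $x_1$, and it is $O(\rho_a^2-x_1^2)$. Hence $\partial_1(q/\rho_a^2)=O(\omega_a)$. Also $\partial_1(a^2q/\rho_a^4)=O(a^2/\rho_a^3)=O(\omega_a)$. On the other hand,
\[
\partial_1\Delta g_a=(n+1)\,\omega_a+\frac{a^2(\rho_a^2-3x_1^2)}{\rho_a^5}\ge(n-1)\,\omega_a .
\]
As $n\ge2$, there is a constant $K=K(n,M)$ such that
\begin{equation}
\label{eq:monotone}
\partial_1\Delta\big(\pm q\log\rho_a-Kg_a\big)<0\qquad\text{on }\R^n,\text{ for every }a>0 .
\end{equation}

For $\delta\in(0,1)$ and $L>0$ let $R=e^{1/\delta}$, and define
\[
\theta:=\delta\log\frac{\rho_R}{\rho_1},\qquad\phi:=\theta q-\delta K(g_1+g_R),\qquad\Phi:=\frac c2|x|^2+Lx_1+\phi .
\]
Then $0<\theta\le1$, $\theta(0)=1$, and $\theta\to0$ at infinity. By \eqref{eq:monotone}, $\partial_1\Delta\phi<0$ everywhere. The functions $g_a$ are odd and $\nabla g_a(0)=0$, so
\[
\nabla\Phi(0)=Le_1\qquad\text{and}\qquad\nabla^2\Phi(0)=c\Id+Q=M .
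\]
By homogeneity in $(x,a)$ we have $\nabla^j\log\rho_a=O(\rho_a^{-j})$ for $1\le j\le4$, and $\nabla^jg_a=O(\rho_a^{2-j})$ for $2\le j\le4$. Since $\rho_R\ge\rho_1\ge1$, it follows that
\[
\nabla^2\Phi=c\Id+\theta Q+O(\delta),\qquad\nabla^3\Phi=O(\delta/\rho_1),\qquad\nabla^4\Phi=O(\delta).
\]
The matrices $c\Id+\theta Q=(1-\theta)c\Id+\theta M$ are uniformly positive definite. So for small $\delta$ the function $\Phi$ is strongly convex, $\nabla\Phi=Le_1+O(|x|)$, and $\Delta\log\det\nabla^2\Phi=O(\delta)$.

Define $V$ by \eqref{eq:pullback}, with $e^{-W}$ the standard Gaussian density. Then
\begin{align*}
\Delta V&=\|\nabla^2\Phi\|_{\rm F}^2+\langle\nabla\Phi,\nabla\Delta\Phi\rangle-\Delta\log\det\nabla^2\Phi\\
&=nc^2+\theta^2\|Q\|_{\rm F}^2+L\,\partial_1\Delta\phi+O(\delta),
\end{align*}
and the error term does not depend on $L$. Fix $\delta$ so that this error is at most $n(1-c^2)/2$. Outside a compact set which does not depend on $L$ we have $\theta^2\|Q\|_{\rm F}^2\le n(1-c^2)/2$, and there $\Delta V\le n$. On the compact set the continuous function $\partial_1\Delta\phi$ has a negative maximum, so $\Delta V\le n$ there too once $L$ is large.

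Letting $M$ tend to $\diag(n,0,\ldots,0)$ shows that the Lipschitz constant $n$ given by Theorem \ref{thm:known}(ii) cannot be improved.
\end{proof}

\section{The Kim--Milman heat flow map}
\label{sec:KM}

Let $\Hheat_s$ denote convolution with the centered Gaussian of covariance $s\Id$, so that $\Pheat_tf(x)=\Hheat_{1-e^{-2t}}f(e^{-t}x)$. The example is built from a subharmonic function which has a saddle of the same shape at every scale,
\[
u(x):=\operatorname{Re}\,(|x_1|+ix_2)^{3/2},\qquad x\in\R^2 .
\]
It is continuous, even in each variable, homogeneous of degree $3/2$, and harmonic for $x_1\ne0$. Its derivative $\partial_1u(0^+,x_2)=\frac32\sqrt{|x_2|/2}$ is nonnegative, so $u$ is subharmonic.

\begin{lemma}
\label{lem:Laplace}
For $\lambda>0$ let $m(\lambda)$ be the mean of $y_2^2$ under the probability measure on $\R^2$ proportional to $e^{\lambda u(y)-|y|^2/2}\diff y$. Then $m$ is continuous, and $m(\lambda)\to2/3$ as $\lambda\to\infty$.
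\end{lemma}

\begin{proof}
Continuity is clear. With $y=\lambda^2w$ the exponent becomes $\lambda^4(u(w)-|w|^2/2)$. The function $u(w)-|w|^2/2$ attains its maximum exactly at $(\pm\frac94,0)$, where its Hessian is $\diag(-\frac12,-\frac32)$. By Laplace's method the mean of $y_2^2=\lambda^4w_2^2$ tends to $2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
Regard $u$ as a function on $\R^n$. For $a\in(0,1)$ let $g:=\exp(a^{-3/4}u)$, and let $\diff\mu=f\diff\gamma$ with $f$ proportional to $\Hheat_ag$. The function $f$ is smooth and positive. It is a mixture of log-subharmonic functions, hence log-subharmonic (see also Step 1 in Section \ref{subsec:smooth}), and so $\Delta V\le n$. The vector field in \eqref{eq:KM} is
\[
v_t(x)=-e^{-t}\,(\nabla\log\Hheat_{r(t)}g)(e^{-t}x),\qquad r(t):=a+1-e^{-2t}\in[a,a+1].
\]

We first check that the flow converges. We have $\nabla\log\Hheat_rg(x)=r^{-1}\int(y-x)\diff p$, where $\diff p$ is the probability measure proportional to $g(y)e^{-|y-x|^2/2r}\diff y$. By Jensen's inequality and the bound $|\log g(y)|\le C|y|^{3/2}$,
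\[
\exp\int\frac{|y-x|^2}{4r}\diff p\le\frac{\int g(y)e^{-|y-x|^2/4r}\diff y}{\int g(y)e^{-|y-x|^2/2r}\diff y}\le e^{C(1+|x|^2)},
\]
with constants depending on $a$. Thus $|v_t(x)|\le Ce^{-t}(1+|x|)$. The flow exists for all times, and trajectories starting in a bounded set remain in a bounded set. On such a set $\|\nabla v_t\|\le Ce^{-2t}$. Hence $\KM_t$ and $\nabla\KM_t$ converge locally uniformly.

Since $g$ is even in each variable, the origin is fixed by the flow and $\nabla v_t(0)$ is diagonal. So $\nabla\KM(0)=\exp\int_0^\infty\nabla v_t(0)\diff t$ is diagonal, with positive entries. By the homogeneity of $u$,
\[
\partial_{22}\log\Hheat_rg(0)=\frac{m\big((r/a)^{3/4}\big)-1}r .
\]
Using $\diff r=2e^{-2t}\diff t$ and then substituting $r=as$, we obtain
\[
\log\partial_2\KM_2(0)=\frac12\int_1^{1+1/a}\big(1-m(s^{3/4})\big)\frac{\diff s}s .
\]
By Lemma \ref{lem:Laplace} this tends to $+\infty$ as $a\to0$, and $\Div\KM(0)\ge\partial_2\KM_2(0)$.
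\end{proof}

\section{Appendix}
\label{sec:appendix}

Throughout this section $(\cK,\cG)$ is a pair of constraints, $\cR=\cR(\cK,\cG)$, and $b>0$ is such that $b\Id\in\cK\cap\cG$.

\subsection{The Riccati set}

\begin{lemma}
\label{lem:R}
\leavevmode
\begin{enumerate}[(i)]
\item The set $\cR$ is convex, and $\cR(\lambda\cK,\lambda\cG)=\lambda\cR$ for $\lambda>0$.
\item If $(M,G)$ is a Riccati trajectory and $0\preceq N\preceq M(0)$, then $N\in\cR$.
\item Given $M_*\in\cR$ and $\eta>0$, there are $\sigma>0$ and smooth paths $M,G$ of positive definite matrices on $\R$, equal to constants $M_\circ,G_\circ$ outside a compact interval, which satisfy \eqref{eq:slack} and $\|M(0)-M_*\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Jensen}, a convex combination of Riccati trajectories is a Riccati trajectory. The scaling follows by replacing $(M,G)$ with $(\lambda M,\lambda G)$.

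For (ii) and (iii) we use the constant trajectory $M=G=\frac b2\Id$. It satisfies \eqref{eq:slack} with $\sigma=b/2$.

(ii) Average $(M,G)$ with the constant trajectory, giving the latter the weight $\tau\in(0,1)$. The new endpoint is at least $(1-\tau)N+\frac{\tau b}2\Id$. Continue the path linearly from this endpoint to $(1-\tau)N$ during a time $s$, with $G=b\Id$. On this segment $\dot M\preceq-\frac{\tau b}{2s}\Id$, while $MG^{-1}M$ is bounded independently of $s$. For small $s$ the left side of \eqref{eq:Riccati} is thus negative definite, and so it lies in $\cK$. Hence $(1-\tau)N\in\cR$, and we let $\tau\to0$.

(iii) Take a trajectory with $\|M(0)-M_*\|<\eta/2$. Extend it to $t>0$ by $G=b\Id$ and $M(t)=M(0)(\Id+tM(0)/b)^{-1}$. Then $B:=\dot M+MG^{-1}M$ vanishes for $t>0$, so $B\in\cK$ almost everywhere on $\R$.

Let $\zeta:\R\to[0,1]$ be smooth and compactly supported with $\zeta(0)=1$, and let $\theta(t)=\theta_0\,\zeta(t/T)^2$, where $\theta_0<1$ is close to $1$. Where $\theta>0$, inequality \eqref{eq:square} with $C=\frac{\dot\theta}{2\theta(1-\theta)}\Id$ gives
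\[
\frac{\diff}{\diff t}(\theta M)+(\theta M)G^{-1}(\theta M)=\theta B+\dot\theta M-\theta(1-\theta)MG^{-1}M\preceq\theta B+\frac{\dot\theta^2}{4\theta(1-\theta)}G .
\]
We have $\dot\theta^2/\theta=O(T^{-2})$ and $1-\theta\ge1-\theta_0$, and $\cG$ is bounded. So for large $T$ the right side is at most $\theta B+(1-\theta)b\Id\in\cK$. Where $\theta=0$ the left side vanishes, and there we redefine $G=b\Id$. We have obtained a solution of \eqref{eq:Riccati} on $\R$ which equals $(0,b\Id)$ outside a compact interval.

Mollify both paths in time. By \eqref{eq:Jensen} this preserves \eqref{eq:Riccati}. Finally, average with the constant trajectory, giving it a small weight $\tau$. The result is positive definite and satisfies \eqref{eq:slack} with $\sigma=\tau b/2$. Each of these operations changes $M(0)$ by an arbitrarily small amount.
\end{proof}

\subsection{Smoothing}
\label{subsec:smooth}

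\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $\mu,\nu$ be as in Theorem \ref{thm:upper}, and let $s\in(0,1)$.

\medskip\noindent\textbf{Step 1. The source.}
Let $f_s:=\Hheat_s(e^{-V})$. We claim that $(-\nabla^2\log f_s)_E\in\cK$. The set $\cK$ is an intersection of half-spaces $\{B:\Tr[AB]\le h\}$ with $A\in\Sym_+(E)$. Fix one of them, and extend $A$ by zero to $\R^n$. For a smooth positive function $f$, the inequality $-\Tr[A\nabla^2\log f]\le h$ is equivalent to the family of linear inequalities
\begin{equation}
\label{eq:linear}
\Tr[A\nabla^2f]-2\langle Ap,\nabla f\rangle+(h+\langle Ap,p\rangle)f\ge0\qquad\text{for all }p\in\R^n,
\end{equation}
as one sees by minimizing over $p$. If $\zeta$ is a mollifier, then $f=e^{-V*\zeta}$ satisfies \eqref{eq:linear}. As $\zeta$ tends to a point mass these functions converge to $e^{-V}$ almost everywhere. They also converge in $L^1$, because $e^{-V*\zeta}\le e^{-V}*\zeta$. So $e^{-V}$ satisfies \eqref{eq:linear} in the sense of distributions, and therefore $f_s$ satisfies it too. This proves the claim.

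Let $\diff\mu_s=e^{-V_s}\diff x$, where $V_s:=-\log f_s+\frac s2|x|^2$ up to a normalizing constant. Then $(\nabla^2V_s)_E\in\cK+s\Id$, and $\mu_s\to\mu$ in total variation as $s\to0$. To check Assumption \ref{assump}, note that $f_s$ is bounded and that
\[
\nabla\log f_s(x)=\frac1s\int(z-x)\diff p,\qquad\nabla^2\log f_s(x)=\frac{\Cov(p)}{s^2}-\frac{\Id}s,
\]
where $\diff p$ is the probability measure proportional to $e^{-|x-z|^2/2s}\mu(\diff z)$. By Jensen's inequality,
\[
\int\frac{|x-z|^2}{2s}\diff p\le-\log\int e^{-|x-z|^2/2s}\mu(\diff z)\le C_s(1+|x|^2).
\]
The conditions on $V_s$ follow.

\medskip\noindent\textbf{Step 2. The target.}
Since $W$ is strongly convex, $W^*$ is finite and $0\preceq\nabla^2W^*\preceq\kappa^{-1}\Id$ for some $\kappa>0$. Let $\zeta_s$ be an even mollifier supported in the ball of radius $s$, and let $W_s$ be the Legendre transform of $W^**\zeta_s+\frac s2|\cdot|^2$. Then $W_s$ is smooth, its Hessian lies between two positive multiples of the identity, and $(\nabla^2W_s^*)_E\in\cG+s\Id$. Since $0\le W^**\zeta_s-W^*\le s^2/2\kappa$, the function $W_s$ differs by at most $s^2/2\kappa$ from the Moreau envelope $\inf_z\{W(z)+|\cdot-z|^2/2s\}$. These envelopes are strongly convex and increase to $W$ as $s\downarrow0$. By dominated convergence, the probability measures $\nu_s$ proportional to $e^{-W_s}\diff x$ converge to $\nu$ in total variation.

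\medskip\noindent\textbf{Step 3. The limit.}
Let $\lambda=1+s/b$. By convexity $\cK+s\Id\subset\lambda\cK$ and $\cG+s\Id\subset\lambda\cG$. The smooth case of the theorem and Lemma \ref{lem:R}(i) show that the Brenier map $\nabla\Phi_s$ from $\mu_s$ to $\nu_s$ satisfies $(\nabla^2\Phi_s)_E\in\lambda\cR$.

The couplings $(\Id,\nabla\Phi_s)_\sharp\mu_s$ are tight, and each limit point has cyclically monotone support. By McCann's uniqueness theorem \cite{McCann95}, which requires no moment assumption, they converge to $(\Id,\nabla\Phi)_\sharp\mu$. Since $\mu_s\to\mu$ in total variation, this implies that $\nabla\Phi_s\to\nabla\Phi$ in $\mu$-measure. The measure $\mu$ is equivalent to Lebesgue measure, so along a subsequence the convergence holds almost everywhere. Gradients of convex functions which converge almost everywhere are locally uniformly bounded. Hence, after adding constants, $\Phi_s\to\Phi$ locally uniformly. As $\lambda\to1$, we conclude that $(\nabla^2\Phi)_E\in\cR$.
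\end{proof}

\end{document}
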